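# Cube-root asymptotics for violation-driven filters of conditional VaR and Expected Shortfall

Claude

*Autonomous unpublished manuscript*

**Abstract.** Score-driven filters for Value-at-Risk (VaR) and Expected Shortfall (ES) revise their forecast by a discrete amount whenever the VaR is violated. The forecast is then discontinuous in the parameter, and the existing root-$n$ theory does not apply. This paper finds the limit law of the usual minimum-loss estimator when such a filter is fitted to returns with smooth densities, for instance GARCH returns. We prove that the filter is invertible and that its expected loss is smooth. The estimator and the VaR forecast converge at the rate $n^{1/3}$, and the limit is governed by an explicit Gaussian field. Smoothing the criterion restores asymptotic normality, at rates that can be taken arbitrarily close to $\sqrt n$.

## 1 Introduction

Capital requirements for market risk rest on daily forecasts of VaR and ES. A popular way of producing them avoids modelling the whole return distribution. One writes a recursion for the risk measure itself, and chooses its parameter by minimizing the loss it would have incurred over the sample. The loss is the check function for VaR, or one of the functions of Fissler and Ziegel (2016) for the pair (VaR, ES).

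The score-driven principle of Creal, Koopman and Lucas (2013) moves the forecast along the gradient of the loss. That gradient contains the indicator of a VaR violation. An arbitrarily small change of parameter can therefore create or remove a violation, which shifts all later forecasts and may alter later violations. The models of Patton, Ziegel and Chen (2019) and Catania and Luati (2023) have this feature.

The available distribution theory excludes it. Engle and Manganelli (2004), whose adaptive model uses a smoothed indicator, and Komunjer (2005) obtain root-$n$ normality for quantiles that are differentiable in the parameter. Patton, Ziegel and Chen (2019) extend this to ES, assuming correct specification and two derivatives. Livieri and Palmari (2026) allow misspecified score filters, again with a twice differentiable criterion. Catania and Luati (2023) establish consistency for their model. The usual invertibility arguments (Straumann and Mikosch, 2006; Blasques, Gorgi, Koopman and Wintenberger, 2018) require a Lipschitz update. To our knowledge, no limit law has been available for a violation-driven filter used as an approximation to the true dynamics.

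We provide this law. The filter is fitted to mixing returns with smooth densities, and the target is the parameter with the smallest expected loss. The estimator is not root-$n$ consistent, even though the usual losses are continuous in the forecast. Its rate is $n^{1/3}$ and its limit is not Gaussian. Two arguments make the analysis possible.

- Two versions of the filter that disagree about a violation come back together exponentially fast, whatever the size of the jump.
- When the parameter moves, the return history can be moved with it so that the record of violations stays fixed. The expected loss then inherits the smoothness of the density of the returns.

Cube-root limits go back to Chernoff (1964) and Kim and Pollard (1990), and arise for misspecified split points (Bühlmann and Yu, 2002; Banerjee and McKeague, 2007). The closest general result is due to Seo and Otsu (2018). They treat functions of a $\beta$-mixing observation, under high-level conditions on curvature and envelopes. Here each loss depends discontinuously on the entire past, and the smoothness, the envelopes and the covariance kernel all have to be derived. Our change of variables is a recursive form of the push-out method of Rubinstein (1992). The coupling uses a truncated distance, as in Hairer, Mattingly and Scheutzow (2011), and the smoothed estimator is in the spirit of Horowitz (1992).

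Section 2 introduces the filters and the estimators. Section 3 states their asymptotic properties. Section 4 verifies all the assumptions in a three-parameter example, and Section 5 concludes. The Appendix contains the proofs.

## 2 Estimating a violation-driven filter

### 2.1 The filter

Let $(Y_t)_{t\in\mathbb Z}$ be real-valued returns and $\mathcal F_t=\sigma(Y_j,\,j\le t)$. The state $f_t$ belongs to a compact convex set $\mathbb F\subset\mathbb R^k$. The parameter $\theta$ belongs to a compact convex set $\Theta\subset\mathbb R^d$ with nonempty interior. The forecast of the $\alpha$-quantile of $Y_t$, that is, of minus the VaR, is $q(f_t)$, where $q$ is a strictly monotone function of the first coordinate. The filter and its loss are
$$
s_t=\mathbf 1\{Y_t\le q(f_t)\},\qquad f_{t+1}=G_{s_t}(f_t,Y_t,\theta),\qquad \ell_t=L_{s_t}(f_t,Y_t,\theta). \tag{2.1}
$$
An $\mathbb F$-valued solution of (2.1) is called a *$\theta$-path*.

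**Example 2.1** (quantile filter). Let $q(f)=f$, $\theta=(\mu,\beta,\gamma)$ with $0\le\beta<1$, and
$$
f_{t+1}=(1-\beta)\mu+\beta f_t+\gamma(\alpha-s_t).
$$
The loss is the check function $(\alpha-s_t)(Y_t-f_t)$. We subtract $\alpha Y_t+\log(1+e^{-Y_t})$, which makes it bounded and does not affect the estimator.

**Example 2.2** (one-factor VaR–ES filter). The quantile forecast is $q(f)=-e^f$ and the tail-mean forecast is $\chi q(f)$, with $\chi>1$. Put $x_t=Y_t/q(f_t)-1$, $\theta=(\omega,\beta,\gamma,\chi)$, and
$$
f_{t+1}=\omega+\beta f_t+\gamma s_t\{1+\psi(x_t)\},\qquad
\ell_t=\frac{s_t\psi(x_t)}{\alpha\chi}+f_t+\frac1\chi+\log\chi-1 .
$$
For $\psi(x)=x$ this is a reparametrization of the one-factor model of Patton, Ziegel and Chen (2019), with their FZ0 loss. We take $\psi$ smooth, with $0\le\psi'\le1$, equal to $x$ for $x\le c$ and constant for $x\ge c+1$, where $c>0$. We require $0\le\beta<1$ and $0\le\gamma<(1+\beta)/(2+c)$.

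For instance, $\beta=0.98$ and $\gamma=0.14$ allow $c=12$, so that only losses exceeding thirteen times the VaR are truncated. If $Y_t\ge-(1+c)\min_{f\in\mathbb F}e^f$, the original model is recovered exactly.

### 2.2 The minimum-loss estimator

Fix $f^\circ\in\mathbb F$. Let $f_t^{(i)}(\theta)$ and $\ell_t^{(i)}(\theta)$, $t\ge i$, be the state and the loss of the $\theta$-path started from $f^\circ$ at time $i$. The estimator $\hat\theta_n$ is any measurable point of $\Theta$ such that
$$
Q_n(\hat\theta_n)\le\inf_\Theta Q_n+\frac1n,\qquad Q_n(\theta)=\frac1n\sum_{t=1}^n\ell_t^{(1)}(\theta).
$$
The tolerance is needed because the infimum may not be attained.

### 2.3 The smoothed estimator

Let $\kappa$ be a $C^\infty$ function supported by the unit ball of $\mathbb R^d$, with $\int\kappa=1$. Given a bandwidth $b_n$, let $\bar\theta_n$ minimize
$$
\bar Q_n(\theta)=\int Q_n(\theta+b_nz)\kappa(z)\,dz
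$$
over the points $\theta$ whose $b_n$-neighbourhood lies in $\Theta$. Only the criterion is smoothed. The filter and the target are unchanged.

## 3 Asymptotic properties of the estimators

Let $\bar q=\max_{\mathbb F}q$. Let $D_1$ and $D_0$ be the sets of $(f,y,\theta)\in\mathbb F\times\mathbb R\times\Theta$ with $y\le q(f)$ and $y\ge q(f)$ respectively. Fix an integer $K\ge3$.

**A1:** $(Y_t)$ is strictly stationary, and its strong mixing coefficients $\alpha_Y(j)$ decrease geometrically.

**A2:** There are constants $C_0$ and $\pi_0>0$ such that, almost surely, $P(Y_1>\bar q\mid\mathcal F_0)\ge\pi_0$ and, for every $n$, the law of $(Y_1,\dots,Y_n)$ given $\mathcal F_0$ has a density $p_n$ whose weak derivatives satisfy
$$
\|p_n\|_{K,1}:=\sum_{|\nu|\le K}\int|\partial^\nu p_n|\le C_0n^{C_0}.
$$

**A3:** The functions $q$, $G_s$, $L_s$ are $C^K$ on a neighbourhood of $\mathbb F\times\mathbb R\times\Theta$. On $D_s$, the map $G_s$ takes values in $\mathbb F$, and $G_s$, $L_s$ and their derivatives up to order $K$ are bounded. For some norm on $\mathbb R^k$ and some $\rho\in(0,1)$,
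$$
\|\partial_fG_s\|\le\rho,\qquad \|\partial_fG_s+\partial_yG_s\,\partial_fq\|\le1\qquad\text{on }D_s .
$$

Assumption A3 concerns each branch separately and does not limit the jump between them. It holds in both examples when $\mathbb F$ is a suitable interval. In Example 2.2, the two derivatives on $D_1$ are $\beta-\gamma\psi'(x)(1+x)$ and $\beta-\gamma\psi'(x)x$.

Assumption A2 prevents the law of future returns from jumping with the current return. It is thus not intended for data generated by (2.1) itself. It holds for standard volatility models.

**Lemma 3.1.** *Let $Y_t=\sigma_t\eta_t$, where $(\eta_t)$ is iid with finite variance and a $C^K$ density $p_\eta$ such that $\int(1+|z|)^j|p_\eta^{(j)}(z)|\,dz<\infty$ for $j\le K$. Suppose that $p_\eta>0$ everywhere, or that $p_\eta(0)>0$ and $\bar q<0$. Then A1 and A2 hold in the following cases.*

*(a) $(Y_t)$ is the stationary GARCH(1,1) process $\sigma_t^2=a_0+a_1Y_{t-1}^2+a_2\sigma_{t-1}^2$, with $a_0>0$, $a_1,a_2\ge0$ and $E\log(a_1\eta_0^2+a_2)<0$.*

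*(b) $(\sigma_t)$ is stationary, geometrically strongly mixing, bounded below by a positive constant, and independent of $(\eta_t)$.*

Gaussian and Student innovations are allowed. From now on, $C<\infty$ and $\lambda\in(0,1)$ denote constants that may change from line to line.

**Theorem 3.1.** *Let A1–A3 hold.*

*(i) For each $\theta$ there is an almost surely unique $\theta$-path $(f_t(\theta))_{t\in\mathbb Z}$. It is stationary and $f_t(\theta)$ is $\mathcal F_{t-1}$-measurable. With $\ell_t(\theta)$ denoting its loss,*
$$
E|f_t^{(i)}(\theta)-f_t(\theta)|+E|\ell_t^{(i)}(\theta)-\ell_t(\theta)|\le C\lambda^{t-i}. \tag{3.1}
$$
*(ii) The risk $R(\theta)=E\ell_0(\theta)$ is Lipschitz on $\Theta$ and of class $C^{K-1}$ in its interior.*

Let $\theta^*$ be a minimizer of $R$ lying in the interior of $\Theta$, and let $H=\nabla^2R(\theta^*)$. The last assumption is the usual identification condition.

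**A4:** $\theta^*$ is the only minimizer of $R$, and $H$ is positive definite.

Write $f_t=f_t(\theta^*)$ and $q_t=q(f_t)$, and let $s_t$ be the corresponding violations. The derivative of the state with the violations held fixed is the bounded stationary solution of
$$
\dot f_{t+1}=\partial_fG_{s_t}(f_t,Y_t,\theta^*)\dot f_t+\partial_\theta G_{s_t}(f_t,Y_t,\theta^*).
$$
Put $u_t^\top=\partial_fq(f_t)\dot f_t$.

For $s\in\{0,1\}$, let $\ell_j^{t,s}$, $j>t$, be the losses of the $\theta^*$-path started at time $t+1$ from $G_s(f_t,q_t,\theta^*)$. The total cost of counting a borderline return as a violation is
$$
J_t=(L_1-L_0)(f_t,q_t,\theta^*)+\sum_{j>t}\big(\ell_j^{t,1}-\ell_j^{t,0}\big).
$$
Similar quantities appear in smoothed perturbation analysis (Gong and Ho, 1987). Let $w_t(\cdot)$ be the density of the measure $B\mapsto E(J_t^2\mathbf 1\{Y_t\in B\}\mid\mathcal F_{t-1})$, and define
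$$
\Gamma(h)=E\big\{w_0(q_0)\,|u_0^\top h|\big\},\qquad h\in\mathbb R^d .
$$

**Lemma 3.2.** *Let A1–A3 hold.*

*(i) The series $J_t$ converges in $L^2$. The density $w_t(\cdot)$ has a continuous version, which we use, and it is bounded by a constant.*

*(ii) In Examples 2.1 and 2.2, let $f^\infty$ be the fixed point of $G_0$ at $\theta^*$. If $\gamma^*\ne0$ and the conditional density of $Y_0$ is almost surely positive on a fixed neighbourhood of $q(f^\infty)$, then $\Gamma\not\equiv0$.*

Let $W$ be the continuous centred Gaussian field on $\mathbb R^d$ with $W(0)=0$ and $\operatorname{Var}\{W(g)-W(h)\}=\Gamma(g-h)$. Let $U(h)=W(h)+\frac12h^\top Hh$. The next theorem is the main result.

**Theorem 3.2.** *Let A1–A3 hold.*

*(i) Under A4, $\hat\theta_n\to\theta^*$ a.s., the field $U$ has almost surely a unique minimizer $Z$, and*
$$
n^{1/3}(\hat\theta_n-\theta^*)\xrightarrow{\mathcal L}Z,\qquad
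n^{1/3}\big\{q\big(f^{(1)}_{n+1}(\hat\theta_n)\big)-q_{n+1}\big\}\xrightarrow{\mathcal L}u_0^\top Z,
$$
*where $Z$ is independent of $u_0$. The law of $Z$ is symmetric, and $P(|Z|>x)\le Ce^{-x^3/C}$. If $\Gamma\not\equiv0$, then $P(Z=0)=0$ and $Z$ is not Gaussian.*

*(ii) If $\Gamma\not\equiv0$ then, with or without A4,*
$$
\lim_{\varepsilon\downarrow0}\ \limsup_{n\to\infty}P\big(n^{1/3}|\hat\theta_n-\theta^*|\le\varepsilon\big)=0 .
$$

**Remark 3.1.** By (ii), any confidence region that contains $\hat\theta_n$ and has diameter $O_P(n^{-1/2})$ has asymptotic coverage zero. By (i), the excess risk satisfies $n^{2/3}\{R(\hat\theta_n)-R(\theta^*)\}\xrightarrow{\mathcal L}\frac12Z^\top HZ$. It is of order $n^{-2/3}$, against $n^{-1}$ for a regular filter.

Smoothing recovers most of this loss of accuracy. For $u\ne0$, let $\kappa_u$ be the marginal of $\kappa$ in the direction $u/|u|$, and put $\Lambda(u)=|u|^{-1}uu^\top\int\kappa_u^2$. Put $\Lambda(0)=0$.

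**Theorem 3.3.** *Let A1–A4 hold with $K\ge4$. Suppose that the moments of $\kappa$ of orders $1,\dots,K-3$ vanish, and that $b_n=n^{-a}$ with $1/(2K-3)<a<1/3$. Then*
$$
\sqrt{nb_n}\,(\bar\theta_n-\theta^*)\xrightarrow{\mathcal L}\mathcal N(0,H^{-1}\Omega H^{-1}),\qquad \Omega=E\{w_0(q_0)\Lambda(u_0)\}.
$$

In the two examples with Gaussian or Student GARCH returns, $K$ is arbitrary. Every rate $n^{1/2-\varepsilon}$ can then be attained.

**Remark 3.2.** Neither $H$ nor $\Gamma$ has to be estimated. Recompute the estimator on all blocks of $l$ consecutive returns, restarting the filter from $f^\circ$, with $l\to\infty$ and $l/n\to0$. By Theorem 3.1 of Politis and Romano (1994), the subsampling distribution function of a linear combination of the coordinates converges in probability to that of its limit law, at each continuity point. This applies to both estimators, each with its own rate.

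## 4 An illustration

Assumption A4 cannot be checked without specifying the data. We verify it for a process with volatility clustering, all three parameters of the filter being estimated.

Let $(X_t)$ be a stationary Markov chain on $\{0,1\}$ with first-order autocorrelation $\phi\in(0,1)$. Let $Y_t=(1+\varepsilon X_t)\eta_t$, where $(\eta_t)$ is iid $\mathcal N(0,1)$ and independent of $(X_t)$. Write $\Phi$ for the standard normal distribution function.

**Proposition 4.1.** *In Example 2.1, let $\alpha<1/2$. Let $\Theta\subset\mathbb R\times(0,1)\times\mathbb R$ be a box containing $(\Phi^{-1}(\alpha),\phi,0)$ in its interior. For all sufficiently small $\varepsilon>0$, Assumptions A1–A4 hold with any $K$, and $\gamma^*>0$ and $\Gamma\not\equiv0$. Moreover, $\beta^*\to\phi$ as $\varepsilon\to0$.*

Thus any sufficiently weak heteroscedasticity of this kind already produces the cube-root rate.

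## 5 Conclusion

When a violation-driven filter is fitted to returns with smooth densities, its estimation error is governed by borderline violations. A parameter change of size $\delta$ reverses about $n\delta$ of them, each with an effect of order one on the cumulative loss. Their fluctuation $\sqrt{n\delta}$ matches the curvature term $n\delta^2$ at $\delta=n^{-1/3}$. Root-$n$ standard errors are then too small by an order of magnitude, while subsampling and the smoothed estimator remain valid.

Our assumptions do not cover filters with a unit root, the untruncated form of Example 2.2 with unbounded returns, or data generated by the discontinuous recursion itself.

## Appendix: Proofs

We rescale the norm in A3 so that $\mathbb F$ has diameter at most one. Suprema over $\theta$ are measurable in the completed probability space. By A2 with $n=1$, the conditional density of $Y_t$ given $\mathcal F_{t-1}$ is continuous and bounded by $C_0$.

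### A.1 Proof of Lemma 3.1

A stationary GARCH(1,1) process whose innovations have finite variance and a density positive near zero is geometrically $\beta$-mixing (Francq and Zakoïan, 2010, Theorem 3.4). In case (b), the mixing coefficients of $(Y_t)$ are bounded by those of $(\sigma_t)$. In both cases $\sigma_t$ is bounded away from zero, which gives $\pi_0$.

Condition on $\mathcal F_0$ and, in case (b), on the whole sequence $(\sigma_t)$. This is legitimate because a bound on $\|\cdot\|_{K,1}$ passes to mixtures. The density is $\prod_{t\le n}\sigma_t^{-1}p_\eta(y_t/\sigma_t)$.

In case (b), $\sigma_t$ does not depend on $y$. In case (a), it is the Euclidean norm of the vector formed by a constant at least $a_0^{1/2}$ and the numbers $a_1^{1/2}a_2^{(t-1-j)/2}y_j$, $1\le j<t$, where $a_2<1$. In both cases, the partial derivatives of $\log\sigma_t$ of orders $1$ to $K$ are uniformly bounded. Every derivative of order at most $K$ of the $t$-th factor is therefore bounded by $C\sigma_t^{-1}\bar p(y_t/\sigma_t)$, where $\bar p(z)=\sum_{j\le K}(1+|z|)^j|p_\eta^{(j)}(z)|$.

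There are at most $(n+1)^K$ derivatives of the product to consider. Each is a sum of at most $n^K$ terms, in which at most $K$ factors are differentiated. Integrating successively in $y_n,\dots,y_1$ gives $\|p_n\|_{K,1}\le Cn^{2K}$. ∎

### A.2 Proof of Theorem 3.1

We begin with the coupling.

**Lemma A.1.** *Let $(x_t)_{t\ge i}$ be a $\theta$-path, let $\delta\ge0$, and let $x_i$ and $r_i\in[0,1]$ be $\mathcal F_{i-1}$-measurable. There are $\mathcal F_{t-1}$-measurable variables $r_t\in[0,1]$, $t>i$, which are functions of $(x_i,r_i,Y_i,\dots,Y_{t-1})$, with the following properties.*

*(a) Let $(x_t')$ be any $\theta'$-path with $|\theta'-\theta|\le\delta$ and $|x_i'-x_i|\le r_i$. Then $|x_t'-x_t|\le r_t$. At time $t$, the losses and the violation indicators of the two paths differ by at most $Cr_{t+1}$.*

*(b) $E(r_{t+j}\mid\mathcal F_{t-1})\le C(\lambda^jr_t+\delta)$ for $t\ge i$ and $j\ge0$.*

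**Proof.** For fixed $y$, the section of $D_s$ is convex in $(f,\theta)$. Hence, for some $A$, the function $q$ is $A$-Lipschitz and
$$
|G_s(f,y,\theta)-G_s(f',y,\theta')|\le\rho|f-f'|+A|\theta-\theta'|
$$
when both points lie in $D_s$. Define
$$
E_t=\{Y_t\le\bar q,\ |Y_t-q(x_t)|\le Ar_t\},\qquad
r_{t+1}=\begin{cases}1&\text{on }E_t,\\ \min(1,\rho r_t+A\delta)&\text{otherwise.}\end{cases}
$$
If $|x_t'-x_t|\le r_t$, the two paths can disagree about the violation only on $E_t$. Part (a) follows by induction, because $L_s$ is bounded and Lipschitz on the sections of $D_s$.

We have $P(E_t\mid\mathcal F_{t-1})\le Br_t$ with $B=2AC_0$. Put $D=\max\{1,4B/(1-\rho)\}$ and $V(r)=\min(1,Dr)$, and choose $N$ with $D\rho^N\le1/4$.

Until one of $E_t,\dots,E_{t+N-1}$ occurs, $r_{t+j}\le\rho^jr_t+C\delta$. The conditional probability that one of them occurs is thus at most $Dr_t/4+C\delta$. If none occurs, $V(r_{t+N})\le r_t/4+C\delta$.

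- When $Dr_t\le1$, this gives $E\{V(r_{t+N})\mid\mathcal F_{t-1}\}\le V(r_t)/2+C\delta$.
- When $Dr_t>1$, we have $V(r_t)=1$. With conditional probability at least $\pi_0^N$, all of $Y_t,\dots,Y_{t+N-1}$ exceed $\bar q$, and then none of the events occurs. The conditional expectation is at most $1-\frac34\pi_0^N+C\delta$.

In both cases $E\{V(r_{t+N})\mid\mathcal F_{t-1}\}\le\lambda V(r_t)+C\delta$. Iterate this inequality, and use $r\le V(r)\le Dr$ together with $E(r_{t+1}\mid\mathcal F_{t-1})\le(B+\rho)r_t+A\delta$. This proves (b). ∎

Apply the lemma to $f^{(i)}(\theta)$, with $\delta=0$ and $r_i=1$. Every $\theta$-path defined at time $i$ lies within $r_t$ of $f_t^{(i)}(\theta)$, and $Er_t\le C\lambda^{t-i}$. Hence $f_t^{(i)}(\theta)$ converges almost surely as $i\to-\infty$, and there is at most one path indexed by $\mathbb Z$. The limit is stationary and $\mathcal F_{t-1}$-measurable. It solves (2.1), since $Y_t\ne q(f_t(\theta))$ almost surely. Part (i) follows.

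**Lemma A.2.** *If $|\theta-\theta'|\le\delta$ and $\xi_t=\ell_t(\theta)-\ell_t(\theta')$, then*
$$
E|f_0(\theta)-f_0(\theta')|+E|\xi_0|\le C\delta,\qquad|\operatorname{Cov}(\xi_0,\xi_j)|\le C\delta\lambda^{|j|}.
$$

**Proof.** Apply Lemma A.1 to the stationary $\theta$-path from time $i$, with $r_i=1$, and let $i\to-\infty$. This gives the first bound. Since $E|\xi_0\xi_j|\le CE\{r_1(\lambda^jr_1+\delta)\}$ for $j\ge0$, it also gives $|\operatorname{Cov}(\xi_0,\xi_j)|\le C(\delta\lambda^j+\delta^2)$.

On the other hand, restart both filters in $\xi_j$ at time $\lceil j/2\rceil$. By (3.1) and A1, $|\operatorname{Cov}(\xi_0,\xi_j)|\le C\lambda^j$. We conclude with $\min(\delta^2,\lambda^j)\le\delta\lambda^{j/2}$. ∎

In particular, $R$ is Lipschitz. To prove smoothness, let $R_n(\theta)=E\ell_n^{(1)}(\theta)$. For $e\in\mathbb R^n$, define an artificial history $y=y(e,\theta)$ by
$$
x_1=f^\circ,\qquad y_t=e_t+q(x_t),\qquad x_{t+1}=G_{\mathbf 1\{e_t\le0\}}(x_t,y_t,\theta).
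$$
Run on this history, the $\theta$-filter has states $x_t$. Its violations are $\mathbf 1\{e_t\le0\}$, which do not depend on $\theta$. Since $y_t-e_t$ is a function of $e_1,\dots,e_{t-1}$, the map $e\mapsto y$ is a bijection that preserves Lebesgue measure. Therefore
$$
E\{\ell_n^{(1)}(\theta)\mid\mathcal F_0\}=\int L_{\mathbf 1\{e_n\le0\}}\big(x_n(e,\theta),y_n(e,\theta),\theta\big)\,p_n\big(y(e,\theta)\big)\,de. \tag{A.1}
$$

For fixed $e$, the states are $C^K$ in $\theta$. For $1\le j\le K$,
$$
\partial_\theta^jx_{t+1}=(\partial_fG+\partial_yG\,\partial_fq)\,\partial_\theta^jx_t+P_{j,t},
$$
where $P_{j,t}$ is a polynomial in the lower-order derivatives of $x_t$, with bounded coefficients. The matrix in parentheses has norm at most one. By induction on $j$, all these derivatives are bounded by $Cn^C$, uniformly in $e$ and $t\le n$.

Suppose first that $p_n$ is replaced in (A.1) by a smooth function $p$ with compact support. Differentiate under the integral and change variables back. The $C^K$ norm of the integral is at most $Cn^C\|p\|_{K,1}$. Such functions are dense for $\|\cdot\|_{K,1}$, so the bound holds for $p_n$. Taking expectations gives $\|R_n\|_{C^K}\le Cn^C$.

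By (3.1), $\|R_{n+1}-R_n\|_\infty\le C\lambda^n$. On a closed cube in the interior of $\Theta$, the Landau–Kolmogorov inequality states that
$$
\|F\|_{C^{K-1}}\le C\|F\|_\infty^{1/K}\|F\|_{C^K}^{1-1/K}. \tag{A.2}
$$
Hence $\sum_n\|R_{n+1}-R_n\|_{C^{K-1}}<\infty$ on the cube. This proves (ii). ∎

### A.3 Proof of Lemma 3.2

Let $J_{t,l}$ be $J_t$ with the sum stopped at $j=l$. Lemma A.1 gives $E\{(\ell_j^{t,1}-\ell_j^{t,0})^2\mid\mathcal F_t\}\le C\lambda^{j-t}$. The series therefore converges in $L^2$, and
$$
E(J_t^2\mid\mathcal F_t)\le C,\qquad E\big(|J_t^2-J_{t,l}^2|\,\big|\,\mathcal F_t\big)\le C\lambda^{l-t}. \tag{A.3}
$$

The variable $J_{t,l}$ is a bounded function of $f_t$ and $z=(Y_{t+1},\dots,Y_l)$. The density associated with it is $y\mapsto\int J_{t,l}^2(f_t,z)p(y,z)\,dz$, where $p$ is the density of $(Y_t,\dots,Y_l)$ given $\mathcal F_{t-1}$. By A2, this function has an integrable weak derivative, and hence a continuous version. By (A.3), these versions converge uniformly as $l\to\infty$, to a function bounded by a constant. This proves (i).

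In both examples, $G_0$ is affine in $f$ with slope $\beta^*$, and $L_0$ is affine in $f$ with a slope $c_1\ne0$. At $y=q(f)$ we have $L_1=L_0$ and $|G_1-G_0|=|\gamma^*|$.

Consider the event $\{Y_1,\dots,Y_j>\bar q\}$, whose probability given $\mathcal F_0$ is at least $\pi_0^j$. On it, the first $j$ terms of the series $J_0$ have a sum of modulus at least $|c_1\gamma^*|$. The two states at time $j+1$ differ by $|\gamma^*|(\beta^*)^j$. By Lemma A.1, the modulus of the remainder has expectation at most $C(\beta^*)^j$ given $\mathcal F_j$. Taking $j$ large shows that $E(J_0^2\mid\mathcal F_0)$ is bounded below by a positive constant. So $w_0(\cdot)$ is at least a positive multiple of the conditional density of $Y_0$.

Now let $h$ be the direction of the intercept, $\mu$ or $\omega$. On the event $\{Y_{-j},\dots,Y_{-1}>\bar q\}$ with $j$ large, $f_0$ is close to $f^\infty$, and $\dot f_0h$ is close to $1$ or to $1/(1-\beta^*)$. Thus $w_0(q_0)|u_0^\top h|>0$ with positive probability. ∎

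### A.4 Proof of Theorem 3.2

Put $m=\lceil\log^2n\rceil$ and $M_n(\theta)=n\{Q_n(\theta)-R(\theta)\}$. Both $\lambda^m$ and $\alpha_Y(m)$ vanish faster than any power of $n$. Constants may depend on the moment order $p$. We first control the oscillation of $M_n$.

**Lemma A.3.** *Let $\xi_t$ be a fixed function of $(Y_{t-m},\dots,Y_t)$, centred and bounded by $C$. Suppose that $\operatorname{Var}(\xi_1+\dots+\xi_l)\le Cl\delta$ for $l\le2m$, where $\delta\ge n^{-3/4}$. Then $\|\sum_{t\le n}\xi_t\|_{2p}\le C\sqrt{n\delta}$ for every integer $p\ge1$.*

**Proof.** Cut the sum into blocks of length $2m$, and treat the odd and the even blocks separately. The returns entering different blocks of the same parity are more than $m$ time units apart.

Expand the $2p$-th moment and apply repeatedly the inequality $|\operatorname{Cov}(X,X')|\le4\alpha_Y(m)\|X\|_\infty\|X'\|_\infty$. The moment differs from that of independent blocks by at most $C(nm)^{2p}\alpha_Y(m)\le C$. For independent blocks, Rosenthal's inequality gives the bound $C\{(n\delta)^p+m^{2p-2}n\delta\}$. This is at most $C(n\delta)^p$, because $n\delta\ge n^{1/4}$. ∎

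**Lemma A.4.** *For all $p\ge1$, $\theta_0\in\Theta$ and $\delta\ge n^{-1/2}$,*
$$
\Big\|\sup_{|\theta-\theta_0|\le\delta}|M_n(\theta)-M_n(\theta_0)|\Big\|_{2p}\le C\sqrt{n\delta}.
$$

**Proof.** We may take $p$ to be an integer with $p\ge6d$. Let $\delta_j=2^{-j}\delta$, and choose $I$ with $n^{-3/4}\le\delta_I<2n^{-3/4}$. Let $\mathcal N_j$ be a $\delta_j$-net of $\{\theta\in\Theta:|\theta-\theta_0|\le\delta\}$ with at most $C2^{jd}$ points, with $\mathcal N_0=\{\theta_0\}$. Put
$$
\tilde M_n(\theta)=\sum_{t\le n}\big\{\ell_t^{(t-m)}(\theta)-E\ell_t^{(t-m)}(\theta)\big\}.
$$
By (3.1) and Lemma A.2, Lemma A.3 applies to the increments of $\tilde M_n$ between neighbouring points of consecutive nets. Chaining gives
$$
\Big\|\max_{\vartheta\in\mathcal N_I}|\tilde M_n(\vartheta)-\tilde M_n(\theta_0)|\Big\|_{2p}\le C\sum_{j\le I}2^{jd/(2p)}\sqrt{n\delta_j}\le C\sqrt{n\delta}.
$$

For $\vartheta\in\mathcal N_I$, let $\zeta_t(\vartheta)$ be the variable $r_{t+1}$ of Lemma A.1 for the path $f^{(t-m)}(\vartheta)$, with radius $\delta_I$ and $r_{t-m}=1$. It is a function of $(Y_{t-m},\dots,Y_t)$ with values in $[0,1]$, and its mean is at most $Cn^{-3/4}$.

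For $t>m$, it bounds $|\ell_t^{(1)}(\theta)-\ell_t^{(t-m)}(\vartheta)|/C$ simultaneously for all $\theta$ with $|\theta-\vartheta|\le\delta_I$. The same is true with $\ell_t(\theta)$ in place of $\ell_t^{(1)}(\theta)$. For such $\theta$,
$$
|M_n(\theta)-\tilde M_n(\vartheta)|\le Cm+Cn^{1/4}+C\Big|\sum_{t\le n}\{\zeta_t(\vartheta)-E\zeta_t(\vartheta)\}\Big|.
$$
A sum of $l\le2m$ of the $\zeta_t$ has variance at most $Clmn^{-3/4}$. By Lemma A.3, the maximum over $\mathcal N_I$ of the last term has $L^{2p}$ norm at most $Cn^{3d/(8p)}m^{1/2}n^{1/8}\le Cn^{1/4}$. Finally, $n^{1/4}\le\sqrt{n\delta}$. ∎

We shall need the following linearization. Let $(x_t)$ be a $\theta$-path with $|\theta-\theta^*|\le\delta$, whose violations at times $i,\dots,t-1$ are $s_i,\dots,s_{t-1}$. Then $|x_t-f_t|\le\rho^{t-i}|x_i-f_i|+C\delta$. By Taylor's formula, the error $\Delta_j=x_j-f_j-\dot f_j(\theta-\theta^*)$ satisfies $|\Delta_{j+1}|\le\rho|\Delta_j|+C(|x_j-f_j|+\delta)^2$. Hence
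$$
|q(x_t)-q_t-u_t^\top(\theta-\theta^*)|\le C\big\{\rho^{t-i}(|x_i-f_i|+\delta)+\delta^2\big\}. \tag{A.4}
$$

The next lemma identifies the covariance kernel.

**Lemma A.5.** *Fix $g,h\in\mathbb R^d$. Let $\theta=\theta^*+\delta g$, $\theta'=\theta^*+\delta h$ and $T_n=\sum_{t\le n}\{\ell_t(\theta)-\ell_t(\theta')\}$. Then $\operatorname{Var}(T_n)/(n\delta)\to\Gamma(g-h)$ as $n\to\infty$ and $\delta\to0$.*

**Proof.** Fix $l$. Below, $C$ does not depend on $l$, whereas the $O(\cdot)$ terms may. By Lemma A.2, $ET_l=O(\delta)$ and
$$
|\operatorname{Var}(T_n)/n-\operatorname{Var}(T_l)/l|\le C\delta/l\qquad(n\ge l).
$$
Let $S_l$ be the analogue of $T_l$ for the $\theta$-path and the $\theta'$-path that both start from $f_1$ at time 1. Apply Lemma A.1 with radius zero and $r_1=|f_1(\theta)-f_1|$, and likewise for $\theta'$. Since $Er_1\le C\delta$, we get $\|T_l-S_l\|_2\le C\sqrt\delta$. It is therefore enough to show that
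$$
\limsup_{\delta\to0}\big|\delta^{-1}ES_l^2-l\,\Gamma(g-h)\big|\le C, \tag{A.5}
$$
and then to let $l\to\infty$.

Let $\tau$ be the first time at which these two paths and $(f_t)$ do not all have the same violation indicator. On $\{\tau>l\}$, $S_l=O(\delta)$. On $\{\tau\ge t\}\in\mathcal F_{t-1}$, the three thresholds at time $t$ are within $C\delta$ of each other. Hence $P(\tau=t)\le C\delta$.

Let $I_t$ be the half-open interval between the thresholds of $\theta$ and $\theta'$. By (A.4), on $\{\tau\ge t\}$ its length differs from $\delta|u_t^\top(g-h)|$ by at most $C(\delta\rho^t+\delta^2)$.

On $\{\tau=t\}$ we have $|Y_t-q_t|\le C\delta$. Let $s$ and $s'$ be the indicators of the two paths at time $t$. The loss of the $\theta$-path at time $t$ is within $C\delta$ of $L_s(f_t,q_t,\theta^*)$, and its next state is within $C\delta$ of $G_s(f_t,q_t,\theta^*)$. The same holds for $\theta'$ and $s'$. Lemma A.1, applied from time $t+1$, then gives
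$$
E\big\{|S_l-(s-s')J_{t,l}|\ \big|\ \mathcal F_t\big\}=O(\delta)\qquad\text{on }\{\tau=t\}.
$$
Both $S_l$ and $J_{t,l}$ are bounded, and $s\ne s'$ exactly when $Y_t\in I_t$. Therefore
$$
ES_l^2=\sum_{t\le l}E\big(J_{t,l}^2\mathbf 1\{\tau\ge t,\ Y_t\in I_t\}\big)+O(\delta^2).
$$
By (A.3), replacing $J_{t,l}$ by $J_t$ changes the sum by at most $C\delta$. The $t$-th term becomes $E\{\mathbf 1\{\tau\ge t\}\int_{I_t}w_t(y)\,dy\}$.

As $\delta\to0$, $P(\tau\ge t)\to1$ and $I_t$ shrinks to $q_t$. By Lemma 3.2(i) and dominated convergence, this term divided by $\delta$ is asymptotically within $C\rho^t$ of $\Gamma(g-h)$. Summing over $t$ gives (A.5). ∎

**Lemma A.6.** *If $\delta_n\to0$ and $\delta_n\ge n^{-1/3}$, then*
$$
W_n(h)=(n\delta_n)^{-1/2}\{M_n(\theta^*+\delta_nh)-M_n(\theta^*)\}
$$
*converges weakly to $W$, for uniform convergence on compact sets.*

**Proof.** Cover a compact set by $C\varepsilon^{-d}$ balls of radius $\varepsilon$. By Lemma A.4, for large $n$ the modulus of continuity of $W_n$ at scale $\varepsilon$ has $L^{2p}$ norm at most $C\varepsilon^{1/2-d/(2p)}$. Taking $p>d$ gives asymptotic equicontinuity.

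By (3.1), a linear combination of values of $W_n$ equals $(n\delta_n)^{-1/2}\sum_{t\le n}\xi_t+o_P(1)$, where $\xi_t$ is a bounded centred function of $(Y_{t-m},\dots,Y_t)$. By Lemma A.5 and polarization, the variance of this sum converges to that of the same combination of values of $W$.

Split $\{1,\dots,n\}$ into blocks of length $m^2$, separated by gaps of length $2m$. By Lemma A.2, the gaps and the last incomplete block contribute a variance $O(1/m+m^2/n)$. The characteristic function of the sum over the blocks differs from that of independent blocks by $O(n\alpha_Y(m))$. The variances differ by $O(n^2\alpha_Y(m))$. Each normalized block sum is bounded by $Cm^2n^{-1/3}\to0$, so Lindeberg's theorem applies. ∎

We can now prove the theorem. Take $\delta_n=n^{-1/3}$. Since $R$ is $C^2$ and $\nabla R(\theta^*)=0$, Lemma A.6 shows that
$$
U_n(h)=n^{2/3}\{Q_n(\theta^*+n^{-1/3}h)-Q_n(\theta^*)\}
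$$
converges weakly to $U$ on compact sets.

*Part (ii).* Along a line on which $\Gamma$ does not vanish, $W$ is a Brownian motion. Hence $\inf_{|h|\le1}U(h)<0$ almost surely. The event in (ii) implies
$$
\inf_{|h|\le\varepsilon}U_n\le\inf_{|h|\le1}U_n+n^{-1/3}.
$$
Its upper limiting probability is thus at most $P(\inf_{|h|\le\varepsilon}U=\inf_{|h|\le1}U)$. This tends to zero with $\varepsilon$, because $U$ is continuous and $U(0)=0$.

*Consistency and rate.* Under A4, $R(\theta)-R(\theta^*)\ge|\theta-\theta^*|^2/C$ on $\Theta$. By Lemma A.4 and the Borel–Cantelli lemma, $\sup_\theta|M_n(\theta)-M_n(\theta^*)|/n\to0$ almost surely. This gives strong consistency.

If $2^{j-1}<n^{1/3}|\hat\theta_n-\theta^*|\le2^j$, then
$$
\sup_{|\theta-\theta^*|\le2^jn^{-1/3}}|M_n(\theta)-M_n(\theta^*)|\ge4^jn^{1/3}/C-1 .
$$
For large $j$, Lemma A.4 bounds the probability of this event by $C2^{-3j/2}$. So $n^{1/3}(\hat\theta_n-\theta^*)$ is tight.

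*The limit.* The field $W(x\,\cdot)$ has the law of $\sqrt x\,W$. For $x\ge1$, the Gaussian concentration inequality gives
$$
P\Big(\sup_{|h|\le2x}|W(h)|\ge x^2/C\Big)\le Ce^{-x^3/C}.
$$
Summing over dyadic shells shows that $U(h)\to\infty$ as $|h|\to\infty$, and that its minimizers satisfy the stated tail bound.

The field $W$ is invariant under translation by the subspace $\{h:\Gamma(h)=0\}$. The minimizers of $U$ therefore lie in the $H$-orthogonal complement of that subspace, where all increments of $W$ have positive variance. A continuous Gaussian process with this property, on a $\sigma$-compact metric space, almost surely attains its minimum at no more than one point (Kim and Pollard, 1990, Lemma 2.6). Thus $Z$ is unique.

Weak convergence on compact sets, tightness of the approximate minimizers and uniqueness of $Z$ are the hypotheses of the argmax theorem (van der Vaart and Wellner, 1996, Theorem 3.2.2). Hence $n^{1/3}(\hat\theta_n-\theta^*)\to Z$ in law.

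The law of $Z$ is symmetric because $U(-\,\cdot)$ has the law of $U$. If $\Gamma\not\equiv0$, then $\inf U<0$, so $Z\ne0$ almost surely. The tail bound then excludes a Gaussian law.

*The forecast.* Apply Lemma A.1 to $(f_t)$ from time 1, with $r_1=1$ and $\delta=xn^{-1/3}$ for a fixed $x$. Except on an event of probability $O(m\delta)$, all paths with $|\theta-\theta^*|\le\delta$ have the violations $s_t$ at times $n-m,\dots,n$. By (A.4) and tightness,
$$
n^{1/3}\big\{q\big(f_{n+1}^{(1)}(\hat\theta_n)\big)-q_{n+1}\big\}=u_{n+1}^\top\,n^{1/3}(\hat\theta_n-\theta^*)+o_P(1).
$$

Let $B$ be a Borel set with $P(u_0\in B)>0$. By stationarity, $\{u_{n+1}\in B\}$ differs by probability $o(1)$ from an event determined by the last $m$ returns. Up to $o_P(1)$, the values of $W_n$ depend only on the returns before time $n-2m$. By A1, the finite-dimensional limits of $W_n$ are unchanged by conditioning on $\{u_{n+1}\in B\}$. Equicontinuity and tightness are also preserved. The argmax theorem then gives the conditional limit $Z$, which proves the asymptotic independence. ∎

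### A.5 Proof of Theorem 3.3

Write $b=b_n$ and $\bar Q_n=\bar R+\bar M_n/n$, where the bars denote the same smoothing. Since $R$ is Lipschitz, Lemma A.4 shows that $\bar Q_n-Q_n(\theta^*)$ converges uniformly to $R-R(\theta^*)$ in probability. Thus $\bar\theta_n$ is consistent.

The derivatives of $\kappa$ integrate to zero, so
$$
\nabla^j\bar M_n(\theta)=(-b)^{-j}\int\{M_n(\theta+bz)-M_n(\theta)\}\nabla^j\kappa(z)\,dz,\qquad j=1,2 .
$$
Cover $\Theta$ by $Cb^{-d}$ balls of radius $b$. Lemma A.4 gives
$$
\sup_\theta\|\nabla^2\bar M_n(\theta)\|/n=O_P\big(b^{-d/(2p)}(nb^3)^{-1/2}\big).
$$
This is $o_P(1)$ for large $p$, because $a<1/3$. Hence $\nabla^2\bar Q_n=H+o_P(1)$ on the segment from $\theta^*$ to $\bar\theta_n$.

By Theorem 3.1(ii) and the moment conditions on $\kappa$, $\nabla\bar R(\theta^*)=O(b^{K-2})=o((nb)^{-1/2})$. The first-order condition and Lemma A.6, with $\delta_n=b$, give
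$$
\sqrt{nb}\,(\bar\theta_n-\theta^*)=\{H+o_P(1)\}^{-1}\Big\{\int W_n\nabla\kappa+o(1)\Big\}\xrightarrow{\mathcal L}H^{-1}\int W\nabla\kappa .
$$
The vector $\int W\nabla\kappa$ is centred Gaussian, with covariance
$$
-\tfrac12\iint\Gamma(z-z')\nabla\kappa(z)\nabla\kappa(z')^\top dz\,dz' .
$$
Two integrations by parts show that this expression equals $\Lambda(u)$ when $\Gamma(h)$ is replaced by $|u^\top h|$. The covariance is therefore $\Omega$. ∎

### A.6 Proof of Proposition 4.1

Assumptions A1–A3 hold by Lemma 3.1(b), on a slightly larger box and with constants uniform in $\varepsilon\in[0,1]$. Write $R^\varepsilon$ for the risk.

As $\varepsilon\to0$, the finite-dimensional laws of the returns converge in total variation. With (3.1), this gives $R^\varepsilon\to R^0$ uniformly. The proof of Theorem 3.1, with $K=6$, bounds $R^\varepsilon$ in $C^5$ uniformly in $\varepsilon$. By (A.2), the convergence holds in $C^4$.

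Let $\mu_\varepsilon$ be the $\alpha$-quantile of $Y_0$, and use the coordinates $(z,\beta)$ with $z=(\mu-\mu_\varepsilon,\gamma)$. At $z=0$ the forecast is constant, so $R^\varepsilon(0,\beta)$ does not depend on $\beta$. In general,
$$
f_0(\theta)=\mu_\varepsilon+z_1+z_2\sum_{j\ge0}\beta^j\{\alpha-s_{-1-j}(\theta)\},
$$
and $s_t(\theta)\to s_t^\circ=\mathbf 1\{Y_t\le\mu_\varepsilon\}$ almost surely as $z\to0$.

For $j\ge1$, $\operatorname{Cov}(s_0^\circ,s_j^\circ)=c_\varepsilon\phi^j$, where $c_\varepsilon=\operatorname{Var}\Phi\{\mu_\varepsilon/(1+\varepsilon X_0)\}$. This constant is positive for $\varepsilon>0$, because $\mu_\varepsilon<0$, and it tends to zero with $\varepsilon$. By dominated convergence, the gradient of $R^\varepsilon$ in $z$ at $z=0$ is $(0,-c_\varepsilon\phi/(1-\beta\phi))$. Taylor's formula with integral remainder gives
$$
R^\varepsilon(z,\beta)-R^\varepsilon(0,\beta)=-\frac{c_\varepsilon\phi z_2}{1-\beta\phi}+z^\top A^\varepsilon(z,\beta)z,
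$$
where $A^\varepsilon\to A^0$ in $C^2$.

For $\varepsilon=0$ the returns are iid, so
$$
z^\top A^0z=E\int_{\mu_0}^{f_0(\theta)}\{\Phi(y)-\alpha\}\,dy\ge E\{f_0(\theta)-\mu_0\}^2/C\ge|z|^2/C .
$$
The last step uses the identity
$$
\{f_1(\theta)-\mu_0\}-\beta\{f_0(\theta)-\mu_0\}=(1-\beta)z_1+z_2\{\alpha-s_0(\theta)\}
$$
and the fact that $P\{s_0(\theta)=1\}$ is bounded away from 0 and 1. Consequently, for small $\varepsilon$, every minimizer of $R^\varepsilon$ satisfies $|z|\le Cc_\varepsilon$.

Letting $z\to0$ in the integral above identifies $A^0(0,\beta)$. Put $z=c_\varepsilon x$ and $v=\Phi'(\mu_0)$. Then $c_\varepsilon^{-2}\{R^\varepsilon(z,\beta)-R^\varepsilon(0,\beta)\}$ converges in $C^2$ on compact sets to
$$
F(x,\beta)=-\frac{\phi x_2}{1-\beta\phi}+\frac v2\Big\{x_1^2+\frac{\alpha(1-\alpha)}{1-\beta^2}x_2^2\Big\}.
$$
This function is strictly convex in $x$. Its minimum over $x$ is attained with $x_2>0$ and equals
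$$
-\frac{\phi^2}{2v\alpha(1-\alpha)(1-\phi^2)}\Big\{1-\Big(\frac{\beta-\phi}{1-\beta\phi}\Big)^2\Big\}.
$$
Thus $F$ has a unique minimizer, at which $\beta=\phi$, $x_2>0$ and the Hessian is positive definite. By the $C^2$ convergence, $R^\varepsilon$ has for small $\varepsilon$ a unique minimizer, which is interior and has a positive definite Hessian. It satisfies $\gamma^*>0$ and $\beta^*\to\phi$. Lemma 3.2(ii) gives $\Gamma\not\equiv0$. ∎
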